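# Euler approximations with varying coefficients: order 1/2 under monotonicity alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Explicit tamed Euler schemes are shown to converge with strong order 1/2, uniformly in time, for autonomous SDEs with globally monotone coefficients of polynomial growth. Neither local Lipschitz continuity nor ellipticity is assumed. The proof rests on a deterministic result: every bounded monotone map of $\mathbb R^d$ is dominated by a Lipschitz convex function. For drifts that are polynomially Lipschitz of degree $l\ge1$, order 1/2 in $\mathcal L^p$ is obtained from any number of moments greater than $p(1+l/2)$. A lower bound shows that this threshold cannot be reduced.

## 1. Introduction

This article builds on Sabanis [16], where the tamed Euler method of [9] was extended to superlinearly growing diffusion coefficients. Order 1/2 in $\mathcal L^p$ is obtained there from a coercivity condition with exponent $p_0$, a monotonicity condition with exponent $p_1>p$, and two further hypotheses:
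$$|b(t,x)-b(t,y)|\le L(1+|x|^l+|y|^l)|x-y|,\qquad p_0\ge(2l+1)\max(p,2).\tag{1.1}$$
The aim here is to remove the first hypothesis for autonomous equations, and to find the sharp form of the second when the first is kept.

The gain can be seen on the $d$-dimensional equation
$$dX=\big(v+\mu X-\lambda|X|^{\beta-1}X\big)\,dt+\xi|X|^{(1+\beta)/2}\,dW,\tag{1.2}$$
where $\lambda,\beta>0$, $\mu\in\mathbb R$, $v\in\mathbb R^d$, $\xi$ is a nonzero matrix and $X(0)$ is deterministic. Put $\nu=\lambda/|\xi|^2$. The conditions are verified in the Appendix.

For $\beta=1/2$ and $\nu=1$, neither coefficient is Lipschitz near the origin, where the noise also vanishes. Theorem 1 nevertheless gives order 1/2 in $\mathcal L^2$.

For $\beta=2$ and $v=0$, (1.2) is the 3/2-model. Mean-square order 1/2 requires $\nu\ge5/2$ in [16], and only $\nu>1$ in Theorem 2. When $\nu=5/2$, the admissible range grows from $p\le2$ to $p<4$.

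A polynomial Lipschitz condition is also assumed in the order-1/2 results of [1, 2, 11, 18] and in the recent article [4]. As far as the author knows, the widest range previously available in this setting is $p\le p_0/(l+1)$, for the truncated scheme of [11] at fixed times. For $l\ge1$, Theorem 2 reaches $p<p_0/(1+l/2)$ with the supremum inside the expectation, and Theorem 3 shows that this threshold is sharp.

Without local Lipschitz continuity, order 1/4 is proved in [7] for the backward Euler scheme, with Lipschitz diffusion and a class of monotone drifts that includes subdifferentials. Order 1/2, or nearly 1/2, is known for irregular drifts when the noise is elliptic [5, 13] or nondegenerate across the discontinuities of a piecewise Lipschitz drift [12]. Theorem 1 uses no such structure and appears to be the first result of its kind.

The following notation is used. Euclidean and Hilbert–Schmidt norms are written $|\cdot|$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. For a process $f$, $f^*=\sup_{t\le T}|f(t)|$. A map $A$ is monotone if $(x-y)\cdot(A(x)-A(y))\ge0$ for all $x,y$. Constants $C$ may change from line to line and never depend on $n$. The Burkholder–Davis–Gundy inequality is abbreviated to BDG.

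## 2. Main results

Let $W$ be a $d_1$-dimensional Wiener process with respect to a filtration $(\mathcal F_t)_{t\ge0}$ satisfying the usual conditions. Given Borel coefficients $b$ and $\sigma$, let $X$ be a solution in $\mathbb R^d$ of
$$dX(t)=b(t,X(t))\,dt+\sigma(t,X(t))\,dW(t),\qquad t\in[0,T].\tag{2.1}$$
Fix $p_0,p_1>2$ and $l,K,L>0$. The following conditions are meant for all $t,x,y$.

- **A-1.** $2x\cdot b(t,x)+(p_0-1)|\sigma(t,x)|^2\le K\langle x\rangle^2$.
- **A-2.** $\mathbb E|X(0)|^{p_0}<\infty$.
- **A-3.** $2(x-y)\cdot(b(t,x)-b(t,y))+(p_1-1)|\sigma(t,x)-\sigma(t,y)|^2\le L|x-y|^2$.
- **A-4.** $|b(t,x)|\le K\langle x\rangle^{l+1}$.

**Remark 1.** A unique solution exists if $b$ is continuous in $x$ [10]. Continuity of $b$ is not used in Theorem 1, which applies whenever a solution exists.

Put
$$m=\frac l{l+1},\qquad \gamma=\max(l,2m).$$
Then $l\le\gamma<2l$, and $\gamma=l$ for $l\ge1$. Given Borel functions $\theta_n:\mathbb R^d\to[0,1]$, let $b_n=\theta_nb$ and $\sigma_n=\theta_n\sigma$. With $\kappa_n(t)=\lfloor nt\rfloor/n$, the scheme is
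$$dX_n(t)=b_n(t,X_n(\kappa_n(t)))\,dt+\sigma_n(t,X_n(\kappa_n(t)))\,dW(t),\qquad X_n(0)=X(0).\tag{2.2}$$
It is subject to two conditions, the second of which involves a parameter $\rho\ge\gamma$.

- **B-1.** The numbers $\varepsilon_n=n^{-1}\sup_x(\theta_n(x)\langle x\rangle^l)^{\gamma/l}$ are finite and tend to zero.
- **B-2.** There are $c,C>0$ such that $1-\theta_n(x)\le Cn^{-1/2}\langle x\rangle^{\rho/2-m}$ whenever $\langle x\rangle^\rho\le cn$.

**Remark 2.** Two choices are of interest.

*Model 1:* $\theta_n(x)=(1+n^{-1/2}|x|^l)^{-1}$. This is the scheme of [16, Theorems 2 and 3]. It satisfies B-1 because $\gamma<2l$, and B-2 with $\rho=2l+2m$.

*Model 2:* $\theta_n(x)=\min\{1,(r_n/\langle x\rangle)^l\}$ with $r_n=(n/\log(n+1))^{1/\gamma}$. Here $\varepsilon_n=1/\log(n+1)$. Since $\theta_n(x)=1$ for $\langle x\rangle\le r_n$, B-2 holds for every $\rho>\gamma$.

**Theorem 1.** *Let $b$ and $\sigma$ be independent of $t$. Assume A-1–A-4, B-1, and B-2 with $\rho\ge2l$. Then*
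$$\mathbb E\Big[\sup_{t\le T}|X(t)-X_n(t)|^p\Big]\le Cn^{-p/2}\qquad\text{for all }\ 0<p<p_*:=\min\Big(p_1,\frac{2p_0}{2+\rho}\Big).\tag{2.3}$$
*In particular, Model 2 has order 1/2 whenever $p<p_1$ and $p(l+1)<p_0$.*

Time-dependent coefficients and smaller values of $\rho$ are allowed under the first hypothesis in (1.1).

- **A-5.** $|b(t,x)-b(t,y)|\le L(1+|x|^l+|y|^l)|x-y|$.

**Theorem 2.** *Assume A-1–A-5, B-1, and B-2 with any $\rho\ge\gamma$. Then (2.3) holds. In particular, for $l\ge1$, Model 2 has order 1/2 whenever $p<p_1$ and $p(1+l/2)<p_0$.*

**Remark 3.** For Model 1 the moment condition is $p(l+1+m)<p_0$, and $m<l$. Thus, for $l>0$ and $p_1>2$, Theorem 2 improves Theorems 2 and 3 of [16] even without a change of scheme.

**Corollary 1.** *In either theorem, if $p_*\le p<p_0$, then*
$$\mathbb E\Big[\sup_{t\le T}|X(t)-X_n(t)|^p\Big]\le Cn^{-s}\qquad\text{for every }\ s<\frac{p_*(p_0-p)}{2(p_0-p_*)}.$$
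*For Model 2 under A-5, with $l\ge1$ and $\min(p,p_1)\ge2p_0/(2+l)$, every $s<(p_0-p)/l$ is admissible.*

The last exponent is optimal.

**Theorem 3.** *For all $l>0$ and $p_0,p_1>2$, there is a scalar autonomous equation satisfying A-1–A-5 with the following property. For each $p\in(0,p_0)$ there is $c>0$ such that*
$$\mathbb E|X(1/n)-\Xi|^p\ge c\,n^{-(p_0-p)/l}(\log n)^{-2}$$
*for all large $n$ and all measurable functions $\Xi$ of $X(0)$ and $(W(k/n))_{k\ge1}$. Hence, if $p(1+l/2)>p_0$, no method based on these data has order 1/2 in $\mathcal L^p$ uniformly over the grid.*

**Remark 4.** The order 1/2 itself cannot be improved in general [3]. The borderline case $p(1+l/2)=p_0$ is not decided here. Optimality is not claimed for the moment condition in Theorem 1, nor for that in Theorem 2 when $l<1$.

## 3. Moment bounds and convex domination

From now on A-1–A-4 and B-1 are assumed. Write $h=1/n$ and $Y=X_n$. For a process $F$, put
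$$\bar F(t)=F(\kappa_n(t)),\qquad \Delta F=F-\bar F,\qquad Q_t(F)=n\int_0^t|\Delta F|^2ds.$$

### 3.1. Moment bounds

The first lemma is a variant of the stochastic Gronwall inequalities of [8, 17]. Its proof uses Lenglart's inequality (see [16, Lemma 5]) in the following form. Let $f,g\ge0$ be continuous and adapted, with $g$ nondecreasing and $f\le g+M$ for a continuous local martingale $M$ starting at zero. Then $\mathbb E(f^*)^k\le\frac{2-k}{1-k}\mathbb Eg(T)^k$ for $0<k<1$.

**Lemma 1.** *Let $u,H\ge0$ be continuous and adapted, with $H$ nondecreasing. Let $a\ge0$ be progressively measurable with integrable paths. Let $M$ be a continuous local martingale with $M(0)=0$ and $d[M]\le4ua\,dt$. Suppose that, for some $\bar p>2$ and $L'\ge0$,*
$$u(t)+(\bar p-2)\int_0^ta\,ds\le H(t)+L'\int_0^tu\,ds+M(t).$$
*Then, for $0<p<\bar p$,*
$$\mathbb E\Big(u^*+\int_0^Ta\,ds\Big)^{p/2}\le C(p,\bar p,L',T)\,\mathbb EH(T)^{p/2}.$$

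*Proof.* One may assume that the right side is finite and, after adding an arbitrarily small constant, that $H(0)>0$ and the hypothesis is strict. Put
$$U=H+L'\int u-(\bar p-2)\int a+M>u,\qquad r=\bar p/2.$$
Stopping when $U-U(0)+\int a$ reaches a large level makes all moments below finite. The stopping is removed at the end by monotone convergence.

In Itô's formula for $U^r$, the second-order term is at most $r(\bar p-2)U^{r-1}a\,dt$. Hence
$$e^{-rL't}U(t)^r\le rH(t)\sup_{s\le t}U(s)^{r-1}+\text{a local martingale}.$$
Lenglart's inequality with $k=p/\bar p$, followed by Hölder's inequality, gives $\mathbb E(U^*)^{p/2}\le C\,\mathbb EH(T)^{p/2}$.

Finally, $(\bar p-2)\int_0^Ta\le H(T)+L'TU^*+M^*$. By BDG and Young's inequality, for any $\eta>0$,
$$\mathbb E(M^*)^{p/2}\le\eta\,\mathbb E\Big(\int_0^Ta\Big)^{p/2}+C_\eta\mathbb E(U^*)^{p/2}.$$
Taking $\eta$ small completes the proof. ∎

Define the dissipation $D(t,x)=(K+1)\langle x\rangle^2-2x\cdot b(t,x)$. By A-1 and A-4,
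$$\langle x\rangle^2+(p_0-1)|\sigma(t,x)|^2\le D(t,x)\le C\langle x\rangle^{l+2}.\tag{3.1}$$
The classical argument for local boundedness of monotone operators shows that $D$ controls the whole drift.

**Lemma 2.** *At every $(t,x)$,*
$$|b|\le C\langle x\rangle^{1-m}D^m,\qquad |b|^2\le C\langle x\rangle^\gamma D,\qquad h|b_n|^2\le C\varepsilon_n(\theta_nD+\langle x\rangle^2).$$

*Proof.* Suppress $t$ and assume $b(x)\ne0$. Put $R=\langle x\rangle$ and $r=(D/R)^{1/(l+1)}$, so that $1\le r\le CR$. Condition A-3 with $y=-rb(x)/|b(x)|$ gives
$$r|b(x)|\le-x\cdot b(x)+|x-y||b(y)|+\tfrac L2|x-y|^2\le\tfrac12D+CRr^{l+1}+CR^2\le CD.$$
This is the first bound. The second follows by squaring and estimating $D^{2m-1}$ with (3.1), using the upper bound on $D$ if $l\ge1$ and the lower bound if $l<1$.

For $l\ge1$, the third bound follows from the second. For $l<1$, it follows from
$$\theta_n^2R^{2-2m}D^{2m}=(\theta_nR^l)^{\gamma/l}(\theta_nD)^{2m}(R^2)^{1-2m}.\qquad∎$$

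**Lemma 3.** *If $dF=f\,dt+\alpha\,dW$, $\tau\le T$ is a stopping time and $r>0$, then*
$$\mathbb EQ_\tau(F)^r\le C\,\mathbb E\Big(\int_0^\tau(h|f|^2+|\alpha|^2)\,ds\Big)^r.$$

*Proof.* By stopping $F$, one may take $\tau=T$. The Cauchy–Schwarz inequality gives $Q_T(\int f\,ds)\le h\int_0^T|f|^2ds$. For $N=\int\alpha\,dW$, integration by parts on each grid interval gives
$$Q_T(N)=\int_0^Tw|\alpha|^2ds+2\int_0^Tw\,\Delta N\cdot\alpha\,dW,$$
where $w(s)=n(((\kappa_n(s)+h)\wedge T)-s)\in[0,1]$. The last term has quadratic variation at most $16(N^*)^2\int_0^T|\alpha|^2ds$. The claim follows from BDG and Cauchy–Schwarz. ∎

**Lemma 4.** *Let*
$$Z=\langle X\rangle^*+\Big(\int_0^TD(s,X)\,ds\Big)^{1/2},\qquad Z_n=\langle Y\rangle^*+\Big(\int_0^T\theta_n(\bar Y)D(s,\bar Y)\,ds\Big)^{1/2}.$$
*Then $\mathbb EZ^q+\mathbb EZ_n^q+\mathbb EQ_T(Y)^{q/2}\le C$ for every $0<q<p_0$.*

*Proof.* For $Z$, apply Itô's formula and Lemma 1 with $u=\langle X\rangle^2$, $a=D(\cdot,X)/(p_0-1)$, $\bar p=p_0$ and $H=u(0)$.

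For the scheme, take $u=\langle Y\rangle^2$ and $a=\theta_n(\bar Y)D(\cdot,\bar Y)/(p_0-1)$, so that $a\ge|\sigma_n(\cdot,\bar Y)|^2$. The hypothesis of Lemma 1 holds with $\bar p=p_0$, $L'=2(K+1)$ and
$$H(t)=u(0)+2(K+1)hQ_t(Y)+2\int_0^t|\Delta Y||b_n(s,\bar Y)|\,ds.$$
Lemma 2 gives $h\int_0^T|b_n(s,\bar Y)|^2ds\le C\varepsilon_nZ_n^2$. So the last term of $H(T)$ is at most $C\varepsilon_n^{1/2}Q_T(Y)^{1/2}Z_n$, and Lemma 3 gives $\mathbb EQ_T(Y)^{q/2}\le C\,\mathbb EZ_n^q$. Therefore
$$\mathbb EZ_n^q\le C+C(h^{q/2}+\varepsilon_n^{q/4})\,\mathbb EZ_n^q.$$
For each fixed $n$, the functions $b_n$, $\sigma_n$ and $(\theta_nD)^{1/2}$ grow at most linearly, so $\mathbb EZ_n^q<\infty$. The last term is absorbed for all large $n$. ∎

### 3.2. Convex domination of monotone maps

The next result takes the place of A-5. Its proof combines an obstacle problem, modelled on that for the convex envelope [15], with a volume comparison of Alexandrov–Bakelman–Pucci type. It is related to the comparison of singular sets of monotone operators and convex functions studied in [19, 20], but the author has not found it in the literature.

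**Theorem 4.** *Let $A:\mathbb R^d\to\mathbb R^d$ be monotone with $|A|\le1$. There is a convex, $18d$-Lipschitz function $V$ on $\mathbb R^d$ such that, for all $x,z$,*
$$z\cdot(A(x+z)-A(x))\le V(x+2z)+V(x-2z)-2V(x).\tag{3.2}$$

*Proof.* In Steps 1–3, $A$ is assumed smooth with bounded derivatives of all orders. Write $DA=G+J$, with $G\ge0$ symmetric and $J$ skew-symmetric.

*Step 1: an obstacle problem.* For continuous $u$, write $D^2u\ge G$ if every function $t\mapsto u(x+tz)$ has distributional second derivative at least $z\cdot G(x+tz)z$. This says that the function is convex after subtraction of a fixed $C^2$ function. The property is therefore local and is preserved by finite-valued suprema.

Fix $R\ge1$, and choose $k\ge2d$ with $kI\ge G+I$ everywhere. Put
$$\varphi(x)=k(|x|-R)_+^2,\qquad u_0(x)=\tfrac k2|x|^2-kR^2\le\varphi(x).$$
Call $u$ admissible if $u\le\varphi$ and $D^2u\ge G$, and let $V$ be the supremum of all admissible functions. Then $V$ is convex and admissible, and $V\ge u_0$.

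For small $y$, let $u_y=\frac12(V(\cdot+y)+V(\cdot-y))$. Then $u_y\le\varphi+k|y|^2$, and $D^2u_y\ge G-\delta I$ with $\delta=C_A|y|^2\le1$. Thus $(1-\delta)u_y+\delta u_0-k|y|^2$ is admissible, and so
$$0\le u_y-V\le\delta(u_y-u_0)+k|y|^2.$$
The second differences of $V$ are locally $O(|y|^2)$. Hence $V$ is $C^1$ with locally Lipschitz gradient.

The matrix $S=D^2V-G\ge0$ is singular almost everywhere on $\{V<\varphi\}$. Indeed, suppose that $V$ is twice differentiable at a point $x_0$ of this set and $S(x_0)\ge3\eta I$ with $\eta>0$. Let $P$ be the second-order Taylor polynomial of $V$ at $x_0$ plus $\eta(r^2/2-|x-x_0|^2)$. For small $r$, one has $D^2P\ge G$ and $P\le\varphi$ on the ball of radius $r$ about $x_0$, and $P<V$ near its boundary. Replacing $V$ by $\max(V,P)$ in this ball gives an admissible function exceeding $V$ at $x_0$, a contradiction.

*Step 2: a determinant inequality.* For fixed skew-symmetric $J$ and symmetric $\Sigma\ge0$, put $f(\Sigma)=\det(\Sigma+J)-\det\Sigma$. Then $f\ge0$. For $\Sigma>0$, this holds because the nonzero eigenvalues of $\Sigma^{-1/2}J\Sigma^{-1/2}$ come in conjugate imaginary pairs. The general case follows by continuity.

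For a unit vector $v$ and $t\ge0$,
$$f(\Sigma+tvv^T)-f(\Sigma)=t\big(\det(\Sigma'+J')-\det\Sigma'\big)\ge0,$$
where primes denote compression to $v^\perp$. So $f$ is nondecreasing in the matrix order. Where $\det S=0$, it follows that $\det(S-J)=f(S)\le f(D^2V+G)$. Consequently,
$$\det D(\nabla V-A)+\det D^2V\le\det D(\nabla V+A)\quad\text{a.e. on }\{V<\varphi\},\tag{3.3}$$
and all three determinants are nonnegative.

*Step 3: a contact point with small gradient.* Since $x\cdot\nabla V(x)\ge u_0(x)-V(0)$, the continuous maps $\nabla V$ and $\nabla V-A$ are coercive, hence surjective. Also, the open set $O=\{|\nabla V|<3d\}$ is bounded. Writing $B_r$ for the open ball of radius $r$ about zero, one obtains
$$(\nabla V-A)(O)\supset B_{3d-1},\qquad\nabla V(O)=B_{3d},\qquad(\nabla V+A)(O)\subset B_{3d+1}.$$
The map $\nabla V+A$ is continuous and monotone, so its fibres are convex. By the area formula, almost every fibre meets $O$ in a finite set, and thus in at most one point.

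If $V<\varphi$ throughout $O$, integration of (3.3) and the area formula would give
$$(3d-1)^d+(3d)^d\le(3d+1)^d.$$
This implies $5/3\le e^{1/3}$, which is false. Hence $V(x_0)=\varphi(x_0)$ for some $x_0\in O$.

At that point $\nabla\varphi=\nabla V$, so $|x_0|\le R+1\le2R$. The tangent plane at $x_0$ shows that $-9dR\le V\le0$ on $B_R$. By convexity, $|\nabla V|\le18d$ on $B_{R/2}$.

*Step 4: general $A$.* A monotone map is continuous almost everywhere. Let $A_\epsilon$ be its convolution with a smooth probability density supported in $B_\epsilon$, and let $V_\epsilon$ be the function constructed for $A_\epsilon$ with $R=1/\epsilon$. Along a sequence $\epsilon\to0$, the functions $V_\epsilon-V_\epsilon(0)$ converge locally uniformly to a convex, $18d$-Lipschitz function $V$.

For $\psi(t)=V_\epsilon(x+tz)$ and $0<\delta<1$,
$$\psi(2)+\psi(-2)-2\psi(0)=\int_{-2}^2(2-|t|)\psi''\,dt\ge(1-\delta)\,z\cdot\big(A_\epsilon(x+z+\delta z)-A_\epsilon(x-\delta z)\big).$$
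For $|w|\le\epsilon$ and any $y$, monotonicity gives $\pm z\cdot(A(y\pm\delta z-w)-A(y))\ge-2\epsilon/\delta$. The last scalar product is therefore at least $z\cdot(A(x+z)-A(x))-4\epsilon/\delta$. Letting $\epsilon\to0$ and then $\delta\to0$ proves (3.2). ∎

For autonomous coefficients, put
$$A(x)=\tfrac L2x-b(x),\qquad\Gamma(x,y)=(x-y)\cdot(A(x)-A(y)).$$
By A-3, $A$ is monotone and
$$|\sigma(x)-\sigma(y)|^2\le2\Gamma(x,y).\tag{3.4}$$
Sums of $\Gamma$ over a time grid serve as error estimators in [7, 14]. The next lemma bounds such a quantity uniformly in $n$.

**Lemma 5.** *Let $b,\sigma$ be independent of $t$, and let $\mathcal S_n=n\int_0^T\Gamma(X,\bar X)\,ds$. If $0<p(l+1)<p_0$, then $\mathbb E\mathcal S_n^{p/2}\le C$.*

*Proof.* *Step 1: localisation.* Fix $R\ge2$. Constants below do not depend on $R$. By the Debrunner–Flor theorem [6], a monotone map from a subset of $\mathbb R^d$ into a closed ball extends to a monotone map from $\mathbb R^d$ into that ball. Apply this to $A$ on $\{\langle x\rangle\le R\}$, and then apply Theorem 4.

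One obtains $\Lambda=CR^{l+1}$ and a convex $\Lambda$-Lipschitz function $V$ such that $|b|,|\sigma|\le\Lambda$ on this set and, for $x$ and $x+z$ in it,
$$\Gamma(x+z,x)\le\Phi(x,z):=V(x+2z)+V(x-2z)-2V(x).$$
The function $\Phi(x,\cdot)$ is nonnegative, convex and $4\Lambda$-Lipschitz.

Let $\tau=\inf\{t:\langle X(t)\rangle\ge R\}\wedge T$. For all $t\ge0$, define
$$\tilde\sigma(t)=\sigma(X(t\wedge\tau))1_{\{\tau>0\}},\qquad\tilde X(t)=X(t\wedge\tau)+\int_{t\wedge\tau}^t\tilde\sigma\,dW.$$
The drift and diffusion coefficients of $\tilde X$ are bounded by $\Lambda$.

Put $t_k=kh$, $\tilde X_k=\tilde X(t_k)$ and $\bar k=\lfloor nT\rfloor$. Fix $j\le\bar k$, and let $\mathbb E'$ denote expectation conditional on an arbitrary event of positive probability in $\mathcal F_{t_j}$. For $k\ge j$, set
$$f_k=\sup_{t_k\le t\le t_{k+1}}\mathbb E'\Phi(\tilde X_k,\tilde X(t)-\tilde X_k)\le8\Lambda^2,\qquad g_k=f_k+\dots+f_{k+3}.$$
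For $t\in[t_k,t_{k+1}]$,
$$\mathbb E'\,\Gamma(X(t\wedge\tau),X(t_k\wedge\tau))\le f_k.\tag{3.5}$$
Indeed, the integrand vanishes on $\{\tau\le t_k\}$. On $\{\tau>t_k\}$, the increment $X(t\wedge\tau)-X(t_k)$ is the conditional expectation of $\tilde X(t)-\tilde X_k$ given $\mathcal F_{(t\wedge\tau)\vee t_k}$, so Jensen's inequality applies.

*Step 2: a telescoping bound.* By (3.4) and (3.5), $\mathbb E'|\tilde\sigma(t)-\tilde\sigma(t_k)|^2\le8g_k$ for $t\in[t_k,t_{k+4}]$. Put $N_k(s)=\tilde\sigma(t_k)(W(t_k+s)-W(t_k))$. Itô's isometry gives
$$\mathbb E'|\tilde X(t_k+s)-\tilde X_k-N_k(s)|\le\delta_k:=4h\Lambda+(32hg_k)^{1/2},\qquad 0\le s\le4h.$$
Given $\mathcal F_{t_k}$, both $2N_k(s)$ and $-2N_k(s)$ have the law of $N_k(4s)$. Moreover, $\mathbb E'V(\tilde X_k+N_k(s))$ is nondecreasing in $s$ by convexity. Therefore
$$\begin{aligned}f_k&\le2\mathbb E'[V(\tilde X_k+N_k(4h))-V(\tilde X_k)]+4\Lambda\delta_k\\&\le2\mathbb E'[V(\tilde X_{k+4})-V(\tilde X_k)]+6\Lambda\delta_k\\&\le2\mathbb E'[V(\tilde X_{k+4})-V(\tilde X_k)]+\tfrac18g_k+C\Lambda^2h.\end{aligned}$$
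Sum over $j\le k\le\bar k$. The terms in $V$ telescope to four increments of $V(\tilde X)$, each of expected size at most $C\Lambda^2$. Also $\sum g_k\le4\sum f_k+96\Lambda^2$. Hence
$$\sum_{k=j}^{\bar k}f_k\le C\Lambda^2.\tag{3.6}$$

*Step 3: higher moments.* For $0\le k\le\bar k$, let
$$S_k=n\int_{t_k}^{t_{k+1}}\Gamma(X(t\wedge\tau),X(t_k\wedge\tau))\,dt.$$
Each $S_k$ is $\mathcal F_{t_{k+1}}$-measurable and lies in $[0,C\Lambda^2]$. Since $j$ and the conditioning event were arbitrary, (3.5) and (3.6) give
$$\mathbb E\Big[\sum_{k\ge j}S_k\,\Big|\,\mathcal F_{t_{j+1}}\Big]\le C\Lambda^2\quad\text{for all }j.$$
For an integer $r\ge1$, successive conditioning then yields
$$\mathbb E\Big(\sum_kS_k\Big)^r\le r!\sum_{k_1\le\dots\le k_r}\mathbb E[S_{k_1}\cdots S_{k_r}]\le r!\,(CR^{2l+2})^r.$$

On $\{\langle X\rangle^*<R\}$ one has $\mathcal S_n\le\sum_kS_k$. Take $R=2^i$ on the event $\{2^{i-1}\le\langle X\rangle^*<2^i\}$, and fix $q\in(p(l+1),p_0)$. Hölder's inequality and Lemma 4 give
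$$\mathbb E\mathcal S_n^{p/2}\le C\sum_{i\ge1}2^{ip(l+1)}\,2^{-iq(1-p/(2r))}.$$
The series converges when $r$ is large. ∎

## 4. Proof of main results

### 4.1. Uniform $\mathcal L^p$-convergence

*Proof of Theorems 1 and 2.* Fix $p<p_*$ and put $q=p(1+\rho/2)<p_0$. Write $e=X-Y$ and $\theta=\theta_n(\bar Y)$. The time argument of the coefficients is suppressed.

*Step 1: localisation.* Decrease $c$ in B-2 so that $\theta_n(x)\ge1/2$ whenever $\langle x\rangle\le R_n:=(cn)^{1/\rho}$. Let
$$\tau=\inf\{t:\max(\langle X(t)\rangle,\langle Y(t)\rangle)\ge R_n\}\wedge T.$$
For $t<\tau$,
$$\theta\ge\tfrac12,\qquad h\langle X\rangle^l\le h\langle X\rangle^\gamma\le c.\tag{4.1}$$
In particular, $h\int_0^\tau|b(X)|^2ds\le CZ^2$ by Lemma 2. Put $N=\int\sigma(X)\,dW$ and
$$\zeta=Z+Z_n+N^*+Q_\tau(X)^{1/2}+Q_T(Y)^{1/2}\ge1.$$
Lemmas 3 and 4 and BDG give $\mathbb E\zeta^q\le C$. Consequently,
$$\mathbb E[(e^*)^p1_{\{\tau<T\}}]\le\mathbb E[\zeta^p1_{\{\zeta\ge R_n\}}]\le R_n^{-p\rho/2}\,\mathbb E\zeta^q\le Ch^{p/2}.\tag{4.2}$$

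Call a random variable *negligible* if its absolute moment of order $p/2$ is at most $Ch^{p/2}$. Thus $h\zeta^{2+\rho}$ is negligible. Put
$$\alpha=\sigma(X)-\theta\sigma(\bar Y),\qquad\mathcal E=\sup_{t\le\tau}|e(t)|^2+\int_0^\tau|\alpha|^2ds\le C\zeta^2.$$
By (4.2), it remains to show that $\mathcal E$ is negligible.

By (4.1), $\int_0^\tau D(\bar Y)\,ds\le2\zeta^2$. Lemma 2, (3.1), B-2 and Jensen's inequality therefore give
$$\int_0^\tau(|b(X)|^2+|b(\bar Y)|^2)\,ds\le C\zeta^{2+\gamma},\tag{4.3}$$
$$\int_0^\tau(1-\theta)|b(\bar Y)|\,ds\le Ch^{1/2}\zeta^{1+\rho/2},\qquad\int_0^\tau(1-\theta)^2|\sigma(\bar Y)|^2ds\le Ch\zeta^{2+\rho}.\tag{4.4}$$

*Step 2: the error inequality.* Choose $\bar p\in(\max(p,2),p_1)$, and put
$$\hat b=b(X)-b(\bar Y),\qquad g=b(\bar X)-b(\bar Y).$$
Since $e=(X-\bar Y)-\Delta Y$, the drift of $|e|^2$ equals
$$2(X-\bar Y)\cdot\hat b-2\Delta Y\cdot\hat b+2(1-\theta)e\cdot b(\bar Y)+|\alpha|^2.$$
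Apply A-3 to the pair $(X,\bar Y)$, substitute $\Delta Y=\Delta X-\Delta e$ in the second term, and use
$$(\bar p-1)|\alpha|^2\le(p_1-1)|\sigma(X)-\sigma(\bar Y)|^2+C(1-\theta)^2|\sigma(\bar Y)|^2.$$
This gives
$$|e(t)|^2+(\bar p-2)\int_0^t|\alpha|^2ds\le2L\int_0^t|e|^2ds+2\int_0^te\cdot\alpha\,dW+\sum_{i=1}^4I_i(t),\tag{4.5}$$
where
$$\begin{aligned}I_1(t)&=\int_0^t\big(2L|\Delta Y|^2+C(1-\theta)^2|\sigma(\bar Y)|^2+2(1-\theta)|e||b(\bar Y)|\big)\,ds,\\I_2(t)&=2\int_0^t|\Delta e||\hat b|\,ds,\\I_3(t)&=-2\int_0^t\Delta X\cdot(b(X)-b(\bar X))\,ds,\\I_4(t)&=-2\int_0^t\Delta X\cdot g\,ds.\end{aligned}$$

*Step 3: the four terms.* Let $\eta\in(0,1)$. By (4.3), (4.4) and Young's inequality,
$$I_1(\tau)+I_2(\tau)\le\eta\,\mathcal E+\eta\,Q_\tau(e)+C_\eta h\zeta^{2+\rho}.$$
Lemma 3 and (4.3) give $\mathbb EQ_\tau(e)^{p/2}\le C\,\mathbb E\mathcal E^{p/2}+Ch^{p/2}$.

For $I_3$, the two theorems are treated separately. In Theorem 1, $I_3(t)\le2h\mathcal S_n$. This bound is negligible by Lemma 5, because $p(l+1)\le q<p_0$. In Theorem 2, A-5 gives $I_3(t)\le C\zeta^lhQ_\tau(X)\le Ch\zeta^{2+\rho}$ for $t\le\tau$.

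For $I_4$, first note that
$$\int_0^\tau|g|^2ds\le C\zeta^{2+\rho}.\tag{4.6}$$
In Theorem 1 this follows from $g^*\le C\zeta^{l+1}$ and $\rho\ge2l$. In Theorem 2 it follows from (4.3), since A-5 and (4.1) give
$$\int_0^\tau|b(X)-b(\bar X)|^2ds\le C\zeta^lQ_\tau(X).$$

Now split $\Delta X(s)=\int_{\kappa_n(s)}^sb(X)\,du+\Delta N(s)$. By (4.3) and (4.6), the first part contributes to $\sup_{t\le\tau}|I_4(t)|$ at most
$$2h\Big(\int_0^\tau|b(X)|^2ds\Big)^{1/2}\Big(\int_0^\tau|g|^2ds\Big)^{1/2}\le Ch\zeta^{2+\rho}.$$
For the second part, extend $g$ by zero after $T$ and put $\tilde g(u)=n\int_u^{\kappa_n(u)+h}g(s)\,ds$. This variable is $\mathcal F_{\kappa_n(u)}$-measurable and bounded by $g^*$. Let $M'=\int\tilde g\cdot dN$. Integration by parts on each complete grid interval gives
$$\sup_{t\le T}\Big|\int_0^t\Delta N\cdot g\,ds\Big|\le h(M')^*+2hg^*N^*.$$
Here $g^*N^*\le C\zeta^{l+2}$ and $[M'](T)\le C\zeta^{2l+4}$. Since $l\le\rho$, BDG shows that the right side is negligible. Hence so is $\sup_{t\le\tau}|I_4(t)|$.

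*Step 4: conclusion.* Apply Lemma 1 to (4.5), with
$$u(t)=|e(t\wedge\tau)|^2,\qquad a=|\alpha|^21_{[0,\tau)},\qquad H(t)=\sum_{i=1}^4\sup_{s\le t\wedge\tau}I_i(s).$$
The result is
$$\mathbb E\mathcal E^{p/2}\le C\eta^{p/2}\,\mathbb E\mathcal E^{p/2}+C_\eta h^{p/2},$$
where $C$ does not depend on $\eta$. The left side is finite, so a small $\eta$ shows that $\mathcal E$ is negligible. This proves (2.3).

The statements about Model 2 follow by taking $\rho=2l$ in Theorem 1, and $\rho$ close to $\gamma$ in Theorem 2. ∎

*Proof of Corollary 1.* Take $0<p'<p_*\le p<q<p_0$. Hölder's inequality, (2.3) and Lemma 4 give
$$\mathbb E(e^*)^p\le\big(\mathbb E(e^*)^{p'}\big)^{\frac{q-p}{q-p'}}\big(\mathbb E(e^*)^q\big)^{\frac{p-p'}{q-p'}}\le Cn^{-\frac{p'(q-p)}{2(q-p')}}.$$
Choose $p'$ close to $p_*$ and $q$ close to $p_0$. For the last statement, also choose $\rho$ close to $l$. ∎

### 4.2. The lower bound

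*Proof of Theorem 3.* Consider
$$dX=-\lambda|X|^lX\,dt+|X|^{1+l/2}dW,\tag{4.7}$$
where $X(0)$ has density proportional to $x^{-p_0-1}(\log x)^{-2}$ on $[2,\infty)$. By the Appendix, A-1–A-5 hold for large $\lambda$. Solutions with positive initial values stay positive, being multiples of stochastic exponentials.

Let $X'$ solve (4.7) with $X'(0)$ uniform on $[1,2]$. The first claim is that
$$\delta:=\inf_F\mathbb E|X'(1)-F(X'(0),W(1))|^p>0,\tag{4.8}$$
where $F$ ranges over Borel functions. By Itô's formula, $U=(2/l)(X')^{-l/2}$ is the unique positive solution of the pathwise equation
$$U(t)=U(0)-W(t)+\int_0^t\frac{k}{U}\,ds,\qquad k=\frac{2\lambda+1}{l}+\frac12.$$
If $\delta=0$, then $U(1)$ is almost surely a function of $(U(0),W(1))$.

Replace $W$ on $[0,1]$ by $W+f$, where $f(t)=t(1-t)$. By the Cameron–Martin theorem the two laws are equivalent. So the corresponding positive solution $U_f$ exists almost surely, and $U_f(1)=U(1)$ because $f(1)=0$. On the other hand, $y=U_f-U+f$ satisfies
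$$y'=\frac{k(f-y)}{UU_f},\qquad y(0)=0.$$
Variation of constants gives $U_f(1)-U(1)=y(1)>0$. This contradiction proves (4.8).

The process $n^{-1/l}X(t/n)$ solves (4.7) with the Wiener process $\sqrt nW(t/n)$. For large $n$, its initial value has density at least $cn^{-p_0/l}(\log n)^{-2}$ on $[1,2]$. The increments of $W$ after time $1/n$ are independent of $\mathcal F_{1/n}$. Conditioning on them and using (4.8) gives
$$\mathbb E|X(1/n)-\Xi|^p\ge c\,\delta\,n^{p/l}n^{-p_0/l}(\log n)^{-2}.\qquad∎$$

## Appendix

Consider (1.2), and put $r=|x|$ and $s=|y|$. The Cauchy–Schwarz inequality gives both
$$(x-y)\cdot(|x|^{\beta-1}x-|y|^{\beta-1}y)\ge(r-s)(r^\beta-s^\beta)$$
and
$$\big(r^{\frac{1+\beta}2}-s^{\frac{1+\beta}2}\big)^2=\frac{(1+\beta)^2}4\Big(\int_s^ru^{\frac{\beta-1}2}du\Big)^2\le\frac{(1+\beta)^2}{4\beta}(r-s)(r^\beta-s^\beta).$$
Hence A-3 holds with $p_1=1+8\beta\nu/(1+\beta)^2$. Condition A-1 holds with $p_0=1+2\nu$, since the terms in $|x|^{1+\beta}$ then cancel. Condition A-4 holds for every positive $l\ge\beta-1$, and A-5 holds with $l=\beta-1$ when $\beta>1$.

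- For $\beta=1/2$ and $\nu=1$, one has $p_0=3$ and $p_1=25/9$, and $l$ may be arbitrarily small. Theorem 1 covers all $p<25/9$.
- For $\beta=2$ and $\nu>9/16$, one has $l=1$ and $p_1=1+16\nu/9>\max(2,2p_0/3)$. Theorem 2 covers all $p<(2+4\nu)/3$.
- Equation (4.7) is the case $d=1$, $\beta=l+1$, $\xi=1$, $v=\mu=0$.
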